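\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Pg}{\mathcal P_g}
\newcommand{\osc}{{\rm osc}}
\newcommand{\Mcl}{M_{\rm cl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wick}[1]{{:}#1{:}}
\begin{document}

\begin{center}
{\bf Rotational Spectrum of Scalar Field Theory with a Compact Symmetry Group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Scalar fields with a polynomial interaction and a compact symmetry group are studied on a circle, without an ultraviolet cutoff. The classical energy is assumed to be minimal on one nondegenerate orbit. We prove that a perturbation theory of collective coordinates gives the true low-lying spectrum in each symmetry sector to all orders in the coupling. The lowest band is described by invariant differential operators on the orbit. The first is the Laplacian. The next, the one-loop correction to the moments of inertia, is found explicitly. The assumptions are verified for models with $U(1)$ and $SU(2)$ symmetry.
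\end{abstract}

\section{Introduction}

Collective coordinates have been used in soliton quantization since the 1970s \cite{DHN,GJS,Tom}. An internal symmetry is expected to give a soliton a band of rotational levels \cite{RW,Mon}. Later work treated the decay of these levels \cite{DHM}, general moduli spaces \cite{MS,PR}, and loop corrections to translational motion \cite{MPR}; see also the review \cite{Ev}.

Our starting point is the paper of Shurgaia \cite{Sh}. He expands the Schr\"odinger equation in $1/g$ around a neutral classical field and finds, in order $g^{-2}$, terms proportional to the square of the charge for $U(1)$ and to $j(j+1)$ for $SU(2)$. This derivation, like the others just quoted, is formal. It does not show that the series describes eigenvalues of the renormalized Hamiltonian, or that no levels are missed.

For finitely many degrees of freedom, wells along a submanifold were treated in \cite{HS}. For fields, Aida \cite{A1,A2} found the semiclassical limit of the lowest eigenvalue when the minima are isolated, and \cite{GST} gives an all-order expansion of the Euclidean $\varphi^4_2$ measure around isolated minima. Stuart \cite{St} justified the harmonic approximation for the dynamics of the $\varphi^4$ kink with a spatial cutoff. These results do not give the rotational splitting, and we know of no proof of it for an interacting field without an ultraviolet cutoff.

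We give such a proof for an arbitrary compact group, which may include translations. Theorem 1 determines all levels of bounded excitation energy, in each symmetry sector, to all orders. Theorem 2 shows that up to $O(g^{-6})$ the lowest band is the spectrum of
\begin{equation}\label{main}
g^2\Mcl+M_0+g^{-2}\big(M_2-\tfrac12\Delta\big)+g^{-4}\big(M_4-\Delta_s\big).
\end{equation}
Here $\Delta$ is the Laplacian on the orbit of classical minima, the $M_k$ are constants, and $\Delta_s$ is the symmetric second-order operator given by (\ref{s}) below. Instead of changing variables we use the projection method of Peierls and Yoccoz \cite{PY}, so that no functional Jacobian has to be defined.

The length of the circle and the quantum numbers are fixed as $g\to\infty$. We do not prove estimates uniform in the length, so the infinite line is reached only as an iterated limit.

\section{The model with a compact symmetry group}

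Let $\varphi(x)\in\mathbb R^n$ obey $\varphi(x+L)=S\varphi(x)$, where $S$ is diagonal with entries $\pm1$. Let $U$ be an $S$-invariant polynomial of degree $2l\ge4$ whose leading homogeneous part has a positive definite Hessian away from the origin. Fix $m>0$ and put $\omega=(-\partial_x^2+m^2)^{1/2}$, $F=U-\frac12m^2|\varphi|^2$. The Hamiltonian is
\begin{equation}\label{H}
H_g=H_0+g^2\int_0^L\wick{F(\varphi(x)/g)}\,dx,\qquad H_0=d\Gamma(\omega),
\end{equation}
with Wick ordering for the covariance $(2\omega)^{-1}$. It is essentially self-adjoint on the intersection of the domains of its two terms, is bounded below, and has compact resolvent (see \cite{Sim}; the proofs do not depend on $n$ or $S$). We write $\ep=1/g$. Positive constants $c,C$ do not depend on $g$.

Let $G$ be a compact group of transformations $\varphi(x)\mapsto O\varphi(x-b)$, where $O$ is orthogonal, commutes with $S$ and preserves $U$. Its unitary action $\Gamma$ on Fock space commutes with $H_g$. For an irreducible unitary representation $\rho$ on $V$, let $\mathcal H_\rho$ be the space of $G$-invariant vectors in $\text{Fock}\otimes V$. Each eigenvalue in $\mathcal H_\rho$ corresponds to one multiplet of $H_g$.

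We make one assumption on the classical energy $\E(z)=\int_0^L(\frac12|z'|^2+U(z))\,dx$.

\medskip\noindent
{\bf (A)} {\it The minimum $\Mcl$ of $\E$ is attained exactly on one orbit $\Orb=Gu\simeq G/K$, of dimension $d\ge1$. The kernel of the Hessian $\Omega^2=-\partial_x^2+U''(u)$ is the tangent space of $\Orb$ at $u$.}
\medskip

Minimizing sequences approach $\Orb$ in $H^1$, and the Hessian is coercive transversally to $\Orb$. Hence on bounded subsets of $H^1$
\begin{equation}\label{coer}
\E(z)-\Mcl\ge c\,\dist_{H^1}(z,\Orb)^2 .
\end{equation}
Choose generators $T_1,\dots,T_d$ spanning a $K$-invariant complement of the Lie algebra of $K$, such that the functions $e_a=T_au$ are orthonormal in $L^2$. Repeated indices are summed. Negative powers of $\Omega$ are taken to be zero on its kernel.

We now shift the field and separate the zero modes:
\[
\varphi=gu+\Phi,\qquad \Phi=q_ae_a+\bar\Phi,\qquad \pi=p_ae_a+\bar\pi,\qquad \bar\Phi,\bar\pi\perp e_a .
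\]
Call a many-particle wave function {\it regular} if it depends smoothly on a simultaneous translation of its arguments. Call a bounded operator regular if its conjugates by translations depend smoothly on the translation in norm. Let $\tilde\Omega$ be $\Omega$ plus the projection on its kernel. The operator $\tilde\Omega^2-\omega^2$ is bounded and regular. The formula
\[
\tilde\Omega^\alpha-\omega^\alpha=c_\alpha\int_0^\infty t^{\alpha/2}(\tilde\Omega^2+t)^{-1}(\tilde\Omega^2-\omega^2)(\omega^2+t)^{-1}dt,\qquad 0<\alpha<2,
\]
shows that the same holds for $\tilde\Omega^\alpha-\omega^\alpha$. Also, $\omega^{-1/2}A\omega^{-1/2}$ is Hilbert--Schmidt for every bounded $A$.

Shale's condition therefore holds. A unitary Bogoliubov transformation takes $H_0+\frac12\wick{\la\Phi,(\tilde\Omega^2-\omega^2)\Phi\ra}$ into $d\Gamma(\tilde\Omega)$ plus a constant \cite{A2,Der}. The Hilbert space becomes $L^2(\mathbb R^d,dq)\otimes\mathcal F_\osc$, and
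\begin{equation}\label{Hhat}
\hat H:=H_g-g^2\Mcl-M_0=H_\osc+\tfrac12p^2+\sum_{k=3}^{2l}\ep^{k-2}W_k .
\end{equation}
Here $\mathcal F_\osc$ is the Fock space of the nonzero modes, $H_\osc=d\Gamma(\Omega)$, and $W_k=\frac1{k!}\int\wick{U^{(k)}(u)\Phi^k}\,dx$. The constant $M_0=-\frac14{\rm Tr}\,[(\Omega-\omega)\omega^{-1}(\Omega-\omega)]$ is the usual one-loop energy \cite{DHN,CCG}.

For a generator $X$ write $\Gamma(e^{sX})=e^{-isQ_X}$, so that $Q_X=\la X\varphi,\pi\ra$. For $X=T_a$ this gives $Q_a=gp_a+D_a$, with
\begin{equation}\label{D}
D_a=\bar D_a+B_{ab}\,p_b+q_b\la T_ae_b,\bar\pi\ra+\la e_c,T_ae_b\ra q_bp_c .
\end{equation}
Here $B_{ab}=\la e_b,T_a\bar\Phi\ra$, and $\bar D_a=\la T_a\bar\Phi,\bar\pi\ra$ has zero vacuum average.

Let $\Sp_\osc\subset\mathcal F_\osc$ consist of the finite-particle vectors with regular wave functions. Let $\Sp$ be its algebraic tensor product with the Schwartz functions of $q$. We need three properties of these spaces.

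(i) Each $W_k$ is a polynomial in $q$ whose coefficients preserve $\Sp_\osc$. Indeed, passing to the new Wick ordering introduces only the smooth matrix function
\[
\Xi(x)=\tfrac12(\Omega^{-1}-\omega^{-1})(x,x).
\]
The kernels of the resulting Wick monomials come from the free ones, which are square integrable and regular, by applying regular operators such as $\tilde\Omega^{-1/2}\omega^{1/2}$.

(ii) $\Sp$ lies in the domain of $Q_a$, and the coefficients in (\ref{D}) preserve $\Sp_\osc$. Indeed, differentiate the group action on polynomials times the Gaussian vacuum. One finds that $D_X$ is $i\,d\Gamma(X)$, plus $d\Gamma$ of a bounded regular operator, plus pair terms with the regular Hilbert--Schmidt kernel $\tilde\Omega^{-1/2}[\tilde\Omega,X]\tilde\Omega^{-1/2}$. Here $[\tilde\Omega,X]=[\tilde\Omega-\omega,X]$ is bounded. The formula extends to $\Sp$ by closure.

(iii) The reduced resolvents of $H_\osc$ preserve $\Sp_\osc$. Indeed, at fixed particle number $d\Gamma(\tilde\Omega)-d\Gamma(\omega)$ is bounded and regular. So are, therefore, the resolvents and their contour integrals.

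Finally, $H_0$ and $d\Gamma(\tilde\Omega)$ differ by a Wick polynomial. Hence a vector of $\Sp$ in the domain of $H_\osc$ lies in the domain of $H_g$, and (\ref{Hhat}) holds on it.

\section{The perturbation theory}

Write $\rho(e^{sT_a})=e^{ist_a}$. The projection on $\mathcal H_\rho$ is $\Pg=\int_G\Gamma(\gamma)\otimes\rho(\gamma)\,d\gamma$. It commutes with $\hat H$, and
\begin{equation}\label{kill}
\Pg(Q_a-t_a)f=0,\qquad f\in\Sp\otimes V.
\end{equation}
This relation will do the work of the subsidiary condition in \cite{Sh}.

Let $\Pi$ project on the Fourier modes with $\omega\le\kappa_0$, where $\kappa_0\ge m$ is large and fixed. It commutes with $G$. The normalized chords of the smooth compact manifold $\Orb$ form a precompact set in $H^1$. So for large $\kappa_0$
\begin{equation}\label{emb}
\|u_1-u_2\|_{H^1}\le C|\Pi(u_1-u_2)|,\qquad u_1,u_2\in\Orb .
\end{equation}
Put $\|f\|_*=\|(1+|\Pi\Phi|)^{d+1}f\|$. For $f\in\Sp\otimes V$, let $[f]$ be the $K$-invariant part of $\int f\,dq$.

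\begin{lemma}\label{proj}
We have $g^{d/2}\|\Pg f\|\le C\|f\|_*$. There is $c_0>0$ such that $g^d\la f,\Pg f'\ra\to c_0\la[f],[f']\ra$ for $f,f'\in\Sp\otimes V$.
\end{lemma}

\begin{proof}
An element $\gamma$ sends $\Pi\Phi$ to $\gamma\Pi\Phi+g\Pi(\gamma u-u)$. By the triangle inequality and (\ref{emb}),
\[
|\la f,\Gamma(\gamma)\otimes\rho(\gamma)f'\ra|\le C\big(1+g\dist(\gamma,K)\big)^{-d-1}\|f\|_*\|f'\|_* .
\]
Integrating over $G$ gives the first claim. Near $K$ write $\gamma=\exp(\ep\theta_aT_a)k$ with $k\in K$. The operator then tends strongly to $e^{-i\theta\cdot p}\,\Gamma(k)\otimes\rho(k)$. Dominated convergence in $(\theta,k)$ gives the second claim.
\end{proof}

Let $\chi(q)$ be the Gaussian probability density of variance $\lambda>0$. We identify a polynomial $f(p)$, with coefficients in $\Sp_\osc\otimes V$, with the vector $f(p)\chi$. Then
\begin{equation}\label{q}
q_a=i\,\partial/\partial p_a-i\lambda p_a .
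\end{equation}
Let $S_a$ vanish on constants and equal $k^{-1}\partial/\partial p_a$ on homogeneous polynomials of degree $k$. Put $\Theta=(t_a-D_a)S_a$. Euler's identity $f=f(0)+p_aS_af$ gives
\[
(1-\ep\Theta)f=f(0)+\ep(Q_a-t_a)S_af .
\]
Thus, as a formal series in $\ep$ and modulo vectors annihilated in (\ref{kill}), $f$ equals
\[
\mathfrak r f=\big[(1-\ep\Theta)^{-1}f\big]_{p=0}.
\]
Define the reduced Hamiltonian by $h\phi=\mathfrak r(\hat H\phi)$ for $p$-independent $\phi$. Then $h=H_\osc+\sum_{k\ge1}\ep^kh_k$, where each $h_k$ preserves $\Sp_\osc\otimes V$ and commutes with $K$.

Let $\nu$ be an eigenvalue of $H_\osc$, with eigenprojection $P_\nu$, and put $R=(H_\osc-\nu)^{-1}(1-P_\nu)$. Let $\mathcal V_\nu$ be the finite-dimensional space of $K$-invariant vectors in ${\rm Ran}\,P_\nu\otimes V$. If $\nu$ is not an eigenvalue, put $\mathcal V_\nu=0$. We solve $h\psi=\psi(\nu+Z)$, with $\psi=\sum\ep^k\psi_k$ and $Z=\sum_{k\ge1}\ep^kZ_k$, by Bloch's recursion \cite{Bl}. The map $\psi_0$ is the inclusion of $\mathcal V_\nu$, and
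\begin{equation}\label{rec}
Z_k=P_\nu\sum_{i=1}^kh_i\psi_{k-i},\qquad
\psi_k=R\sum_{i=1}^k(\psi_{k-i}Z_i-h_i\psi_{k-i}).
\end{equation}
By (i)--(iii), each $\psi_k$ takes values in $\Sp_\osc\otimes V$ and in the domain of $H_\osc$. In particular, no ultraviolet divergence occurs in any order.

Truncate both series at order $r$ and define
\[
J=c_0^{-1/2}g^{d/2}\,\Pg\,\chi\,\psi^{(r)}:\ \mathcal V_\nu\to\mathcal H_\rho .
\]
The vector $\hat H\chi\psi^{(r)}v-\chi\psi^{(r)}(\nu+Z^{(r)})v$ is a sum of two terms. The first is annihilated by $\Pg$. The second is $\ep^{r+1}$ times a polynomial in $\ep$ with coefficients in $\Sp\otimes V$. Lemma \ref{proj} therefore gives, in operator norm,
\begin{equation}\label{quasi}
J^*J\to1,\qquad \hat HJ=J(\nu+Z^{(r)})+O(\ep^{r+1}).
\end{equation}

\section{Completeness of the levels}

We must show that there are no other levels. We first need Nelson's estimate \cite{Sim} in a form uniform in $g$.

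\begin{lemma}\label{nel}
Let $\Phi'$ be the free field of all modes, or of the modes outside $\Pi$, and let $H'$ be its free Hamiltonian. Let $N(x,\xi)$ be a polynomial in $\xi$ of degree $2l$, with no linear term and with coefficients bounded by $A$. Suppose $N\ge c|\xi|^{2l}$. Then for every $\delta>0$ and all $g\ge1$,
\[
\delta H'+\mathcal W\ge-C(\delta,A,c),\qquad \mathcal W=g^2\int\wick{N(x,\Phi'/g)}\,dx,
\]
with the Wick ordering of (\ref{H}).
\end{lemma}

\begin{proof}
Let $\mathcal W_\kappa$ be $\mathcal W$ with a momentum cutoff $\kappa\ge3$, and put $\xi=\Phi'_\kappa/g$. The Wick corrections are bounded by sums of terms
\[
Cg^2(\ep^2\log\kappa)^k(1+|\xi|^{2l-2k}),\qquad 1\le k\le l .
\]
Young's inequality gives $\mathcal W_\kappa\ge-C(\log\kappa)^l$.

The nonconstant monomials carry factors $g^{2-k}\le1$. The cutoff changes the covariance kernel by $O(\kappa^{-1/2})$ in $L^2$, so $\|\mathcal W-\mathcal W_\kappa\|_2\le C\kappa^{-1/4}$. Hypercontractivity now yields
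\[
{\rm Prob}\{\mathcal W<-C(\log\kappa)^l-1\}\le C\exp(-c\kappa^{1/(4l)}).
\]
Thus each exponential moment of $-\mathcal W$ is bounded uniformly in $g$. The claim follows from the Glimm--Segal--Federbush inequality \cite{Gr},
\[
\delta H'+\mathcal W\ge-\tfrac{\delta m}2\log\mathbb E\,e^{-2\mathcal W/(\delta m)}.\qedhere
\]
\end{proof}

The condition on the leading part of $U$ implies $F''(z)\ge c|z|^{2l-2}-C$. Hence there is $\Lambda$ such that, for all $z$ and $\xi$,
\[
N_z(\xi):=F(z+\xi)-F(z)-F'(z)\xi+\Lambda|\xi|^2\ge c|\xi|^{2l}.
\]
We take $\kappa_0^2\ge8\Lambda$.

\begin{lemma}\label{loss}
We have $\hat H\ge-C$ for large $g$. Let $\Psi_g\in\mathcal H_\rho$ be unit vectors with $\la\Psi_g,\hat H\Psi_g\ra$ bounded. Then there is a smooth compactly supported function $\zeta$ of $\Pi\Phi$ such that $g^{d/2}\zeta\Psi_g$ has a subsequence converging in norm to a nonzero vector.
\end{lemma}

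\begin{proof}
Put $y=\Pi\varphi$. Apply Lemma \ref{nel}, with $\delta=\frac12$ and all modes, to $N=F(\xi)-F'(0)\xi-2|\xi|^2+A$ with $A$ large. We have $\frac12H_0+2\int\wick{|\varphi|^2}\ge2|y|^2-C$, and the linear term depends only on $y$. Therefore $H_g\ge|y|^2-Cg^2$. We can thus fix $b>1+|\Pi u|$ so that $\hat H\ge g^2$ on states supported in $|y|\ge bg$.

For $|y|\le2bg$ write $H_g=-\frac12\Delta_y+H(y)$, where $H(y)$ acts on the remaining modes. Let $z$ minimize $\E$ subject to $\Pi z=y/g$. These minimizers are bounded in $H^1$. Let $H'_z$ be the free Hamiltonian of $\Phi'=(1-\Pi)(\varphi-gz)$. The term linear in $\Phi'$ vanishes by the choice of $z$, so
\[
H(y)=g^2\E(z)+H'_z-\Lambda\int\wick{|\Phi'|^2}+g^2\int\wick{N_z(\Phi'/g)}+{\rm const}.
\]
The operator $\frac14H'_z-\Lambda\int\wick{|\Phi'|^2}$ is bounded below, because $\omega^2>8\Lambda$ on these modes and each has ground energy $O(\omega^{-3})$. Lemma \ref{nel} with $\delta=\frac14$, together with (\ref{coer}), gives
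\begin{equation}\label{fib}
H(y)-g^2\Mcl\ge cg^2\dist_{H^1}(z,\Orb)^2+\tfrac12H'_z-C .
\end{equation}
The right side is at least $c\dist(y,g\Pi\Orb)^2-C$.

Now let $u_1\in\Orb$ and $|y-g\Pi u_1|<a$. By (\ref{emb}), $\|z-u_1\|_{H^1}\le C(\dist_{H^1}(z,\Orb)+a/g)$. Also $H'_{u_1}\le2H'_z+Cg^2\|z-u_1\|_{H^1}^2$. In this ball the right side of (\ref{fib}) is therefore at least $cH'_{u_1}-C(1+a^2)$.

Join the regions $|y|\le2bg$ and $|y|\ge bg$ by the IMS localization formula, with a partition of unity in $|y|/g$. The error is $O(\ep^2)$, so $\hat H\ge-C$. We also obtain two facts about $\Psi_g$.

First, for a large fixed $a$, at least half of $\|\Psi_g\|^2$ lies in $\dist(y,g\Pi\Orb)<a/4$. Second, for any disjoint balls $\mathcal B_i$ of radius $a$ with centres $g\Pi u_i$, $u_i\in\Orb$,
\[
\sum_i\int_{\mathcal B_i}\big(\|\nabla_y\Psi_g\|^2+\la\Psi_g,(H'_{u_i}+1)\Psi_g\ra\big)dy\le C .
\]
By $G$-invariance all such balls contribute equally. There are at least $cg^d$ disjoint ones, and the set in the first fact is covered by at most $Cg^d$ balls of radius $a/2$ centred on $g\Pi\Orb$.

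Take $\zeta=1$ for $|\Pi\Phi|\le a/2$, with support in $|\Pi\Phi|<a$. Then $g^{d/2}\zeta\Psi_g$ has norm at least $c$ and is bounded in the form norm of the free Hamiltonian of $\Phi$. That Hamiltonian has compact resolvent, which completes the proof.
\end{proof}

\begin{theorem}
Assume (A), and fix $\rho$ and $\lambda>0$. The operator $\hat H$ is bounded below uniformly as $g\to\infty$. For each real $\nu$, every sufficiently small interval around $\nu$ contains, for large $g$, exactly $\dim\mathcal V_\nu$ eigenvalues of $\hat H$ in $\mathcal H_\rho$, counted with multiplicity. For every $r$ they coincide, up to $O(g^{-r-1})$, with the eigenvalues of $\nu+\sum_{k=1}^rg^{-k}Z_k$.
\end{theorem}

\begin{proof}
Let $\Psi_g\in\mathcal H_\rho$ be unit eigenvectors whose eigenvalues tend to $\nu$ along some sequence $g\to\infty$. By Lemma \ref{proj}, the functionals $\ell_g(f)=g^{d/2}\la\Psi_g,f\ra$ are uniformly bounded for $\|\cdot\|_*$. Pass to a weak limit $\ell$. The same lemma gives $|\ell(f)|\le c_0^{1/2}\|[f]\|$ on $\Sp\otimes V$. Hence $\ell(f)=\la\eta,[f]\ra$ for a $K$-invariant $\eta\in\mathcal F_\osc\otimes V$.

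Test the eigenvalue equation on $f=\chi\phi$, where $\phi$ is an eigenvector of $H_\osc$. Since $[p^2f]=0$, the limit is $\la\eta,(H_\osc-\nu)\phi\ra=0$. Thus $\eta\in\mathcal V_\nu$.

Suppose there were more than $\dim\mathcal V_\nu$ orthonormal eigenvectors of this kind. Some fixed unit linear combination of them would have $\eta=0$. Polynomials in the field are dense in $L^4$ of the Gaussian measure, so $\Sp\otimes V$ is dense for $\|\cdot\|_*$, and this combination would have $\ell=0$. But if $f_\infty\ne0$ is the limit given by Lemma \ref{loss}, then $\ell(\zeta f_\infty)=\|f_\infty\|^2$. This contradiction bounds the number of eigenvalues from above.

Formula (\ref{quasi}) supplies $\dim\mathcal V_\nu$ eigenvalues tending to $\nu$, so the bound is attained. Let $\tilde J$ be $J$ followed by the spectral projection on these eigenvalues. Then $\mathcal G=\tilde J^*\tilde J\to1$, the map $\tilde J$ is a bijection onto the spectral subspace, and
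\begin{equation}\label{sim}
\tilde J^{-1}\hat H\tilde J=\nu+Z^{(r)}+O(\ep^{r+1}).
\end{equation}
The left side is diagonalizable with bounded condition number. The Bauer--Fike theorem, with continuity of the eigenvalues, gives the last assertion.
\end{proof}

\section{The rotational band}

Now let $\nu=0$. Then $\mathcal V_0=V^K$, the space of $K$-invariant vectors of $V$. By (\ref{rec}), $Z_k$ is a $K$-invariant noncommutative polynomial in the $it_a$, with real coefficients that do not depend on $\rho$. Its degree is at most $k$, since each $t_a$ comes with a factor $\ep$.

On the functions $\gamma\mapsto\la v',\rho(\gamma)v\ra$, $v\in V^K$, the matrix $it_a$ acts as the right derivative along $T_a$. So $Z_k$ is a real $G$-invariant differential operator on $\Orb$. The construction is unchanged by $(\Phi,\pi,\ep)\to(-\Phi,-\pi,-\ep)$, so $Z_k=0$ for odd $k$.

By (\ref{sim}), $\mathcal G(Z_2+\ep^2Z_4)$ is Hermitian up to $O(\ep^4)$. Letting $\ep\to0$, we see that $Z_2$ is Hermitian. Its quadratic part can only come from $\frac12p^2$ and equals $\frac12t_at_a$. A real symmetric invariant operator of second order is fixed by its principal symbol up to a constant. Hence
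\[
Z_2=M_2-\tfrac12\Delta ,
\]
where $\Delta$ belongs to the $L^2$ metric on $\Orb$.

Compressing $\mathcal G(Z_2+\ep^2Z_4)$ to an eigenspace of $Z_2$ shows in the same way that the compression of $Z_4$ is Hermitian. Its eigenvalues are therefore the coefficients of $\ep^4$ in the true levels, with remainder $O(\ep^6)$. These coefficients, like $M_2$, cannot depend on $\lambda>0$. By (\ref{q}), $Z_4$ is a polynomial in $\lambda$. Both Hermiticity and the characteristic polynomial of the compression thus persist at $\lambda=0$, and we may compute there.

At $\lambda=0$ the $q_a$ annihilate constants, so
\[
h=H_\osc+\sum_k\ep^{k-2}W_k\big|_{q=0}+\tfrac12\mathfrak r\,p^2 .
\]
The part $-B_{ab}p_bS_a$ of $\Theta$ preserves the degree in $p$, and every other part lowers it. Hence $h$ is at most quadratic in $t$. Up to commutators of the $t_a$, its quadratic part is found by solving $p+\ep Bp=\ep t$, and equals $\frac12\ep^2|(1+\ep B)^{-1}t|^2$. From (\ref{D}),
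\[
h_1=W_3\big|_{q=0}-\tfrac12[H_\osc,\tr B],\qquad h_2=\tfrac12t_at_a-t_a\bar D_a+\dots
\]
The omitted terms are either independent of $t$ or numerical multiples of the $t_a$.

Terms of $h_2$ that are multiples of the identity on $\mathcal F_\osc$ cancel from $Z_4$ in (\ref{rec}). So $Z_4$ has order two. Its quadratic part is that of
\[
\la h_4-h_1Rh_3-h_3Rh_1-h_2Rh_2\ra ,
\]
where brackets denote the vacuum average. The commutator in $h_1$ drops out, because the entries of $B$ commute. Put $X=\xi_aT_a$ and $\bar D_X=\xi_a\bar D_a$. The principal symbol of $Z_4$ is then
\[
s(X)=\tfrac12\big\la|B\xi|^2+2\,\xi\cdot B^2\xi\big\ra+2\big\la(\xi\cdot B\xi)\,R\,W_3|_{q=0}\big\ra-\la\bar D_XR\bar D_X\ra .
\]

These averages are Gaussian, with covariance $\frac12\Omega^{-1}$. We have
\[
(B\xi)_a=-\la T_aXu,\bar\Phi\ra,\quad (B^T\xi)_a=-\la XT_au,\bar\Phi\ra,\quad \xi\cdot B\xi=-\la X^2u,\bar\Phi\ra .
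\]
The one-particle part of $W_3|_{q=0}$ is $\la\tau,\bar\Phi\ra$, with $\tau_\alpha=\frac12U_{\alpha\beta\gamma}(u)\,\Xi_{\beta\gamma}$. Let $\eta_i$ be real orthonormal eigenfunctions of $\Omega$ with eigenvalues $\Omega_i>0$. Then $\bar D_X$ creates the pair $i<j$ with an amplitude of modulus $|\la\eta_i,X\eta_j\ra(\Omega_i-\Omega_j)|/(2\sqrt{\Omega_i\Omega_j})$. Therefore
\begin{align}\label{s}
s(X)={}&\frac14\big\la T_aXu,\Omega^{-1}(T_aXu+2XT_au)\big\ra-\la X^2u,\Omega^{-2}\tau\ra\nonumber\\
&-\frac18\sum_{i,j}\frac{\la\eta_i,X\eta_j\ra^2(\Omega_i-\Omega_j)^2}{\Omega_i\Omega_j(\Omega_i+\Omega_j)} .
\end{align}
The sum converges because $[\Omega,X]$ is bounded and $\sum\Omega_i^{-2}<\infty$. It has the form of Inglis's cranking term \cite{In}.

Let $\Delta_s={\rm div}(s\,{\rm grad})$. The symmetric part of $Z_4$ is $M_4-\Delta_s$ for a constant $M_4$. Only this part contributes to the Hermitian compressions. We have proved the following.

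\begin{theorem}
Assume (A) and fix $\rho$. For every $r$, the $\dim V^K$ lowest eigenvalues of $H_g$ in $\mathcal H_\rho$ coincide, up to $O(g^{-2r-2})$, with the eigenvalues on $V^K$ of
\[
g^2\Mcl+M_0+\sum_{k=1}^rg^{-2k}Z_{2k}.
\]
Here $Z_{2k}$, constructed with any fixed $\lambda>0$, is an invariant differential operator on $\Orb$ of order at most $2k$, independent of $\rho$. Up to $O(g^{-6})$ these levels are the eigenvalues of (\ref{main}), with $s$ given by (\ref{s}) and with $M_2,M_4$ independent of $\rho$. All other levels in $\mathcal H_\rho$ exceed $g^2\Mcl+M_0+\min_i\Omega_i-o(1)$.
\end{theorem}

\section{$U(1)$ symmetry}

Take $\varphi=(\varphi_0,\vec\varphi)\in\mathbb R\times\mathbb R^N$, with $\varphi_0$ antiperiodic and $\vec\varphi$ periodic, and
\[
U=\tfrac12(|\varphi|^2-1)^2+\tfrac12\sigma^2|\vec\varphi|^2,\qquad 0<\sigma<1,\quad \sigma L>\pi .
\]
This is a model of the type introduced in \cite{RW,Mon}. For $N=2$ it has the fields and the charge symmetry considered in \cite{Sh}. We keep $N\ge2$ general, and let $G$ be the product of $O(N)$ and the translations.

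Let $\mathbf K,\mathbf E$ be the complete elliptic integrals, and define $k$ by $2\mathbf K(k)=\sigma L$. Put $u=(u_0,u_1,0,\dots,0)$, where
\[
u_0=k\sqrt{\beta^2+\sigma^2}\;{\rm sn}(\sigma x,k),\quad u_1=\beta\,{\rm dn}(\sigma x,k),\quad \beta^2=1-\tfrac12\sigma^2(1+k^2).
\]
Elliptic solutions of coupled quartic models are well known (see e.g.\ \cite{KS}). What we need is (A).

With $v=2(|u|^2-1)=\sigma^2(2k^2{\rm sn}^2-1-k^2)$, the functions $u_0$ and $u_1$ are zero modes of $A_0=-\partial_x^2+v$ and $A_1=A_0+\sigma^2$ respectively. Consequently
\begin{equation}\label{id}
\E(\varphi)-\E(u)=\tfrac12\la\varphi_0,A_0\varphi_0\ra+\tfrac12\la\vec\varphi,A_1\vec\varphi\ra+\tfrac12\int(|\varphi|^2-|u|^2)^2dx .
\end{equation}
An antiperiodic $\varphi_0$ has a zero, which we translate to $x=0$. Since $u_0>0$ on $(0,L)$, it is the Dirichlet ground state of $A_0$. Since $u_1>0$, it is the periodic ground state of $A_1$. All three terms in (\ref{id}) are therefore nonnegative.

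They vanish only if $\varphi=(\alpha u_0,u_1\vec n)$ and $|\varphi|=|u|$. Evaluating at $x=0$ gives $|\vec n|=1$, and then $\alpha=\pm1$. The sign of $\alpha$ is changed by a translation through $L$. So the minimizers form one orbit.

The Hessian form is $\la\eta_0,A_0\eta_0\ra+\la\vec\eta,A_1\vec\eta\ra+4\int(u\cdot\eta)^2$. Given a zero mode $\eta$, subtract a multiple of $u'$ to make $\eta_0(0)=0$. Then $\eta=(\alpha u_0,u_1\vec n)$ with $\alpha u_0^2+n_1u_1^2=0$. This forces $\alpha=n_1=0$, so $\eta$ is an infinitesimal rotation. Thus (A) holds.

The orbit is $S^{N-1}\times S^1$, with moments of inertia
\[
I=\int_0^Lu_1^2\,dx=\frac{2\mathbf E(k)}\sigma\Big(1-\frac{\sigma^2(1+k^2)}2\Big),\qquad \mu=\int_0^L|u'|^2dx .
\]
The band has exactly one multiplet for each degree $j=0,1,\dots$ of spherical harmonics and each momentum $P\in(\pi/L)\mathbb Z$. By Theorem 2 its energy has a complete asymptotic series in $g^{-2}$, whose coefficients are polynomials in $j(j+N-2)$ and $P$. At $P=0$,
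\begin{equation}\label{band}
E_j-E_0=\frac{j(j+N-2)}{2(g^2I+\delta I)}+O(g^{-6}).
\end{equation}
Here $\delta I=-2s(X)$, where $X$ generates rotations of the $(\varphi_1,\varphi_2)$ plane.

To evaluate it, let $\Omega_\parallel$ be the block of $\Omega$ on $(\varphi_0,\varphi_1)$, with nonzero modes $(\eta_i,\Omega_i)$. Let $(\zeta_{i'},\nu_{i'})$ be the nonzero modes of $A_1^{1/2}$, and put $w=(0,u_1)=-X^2u$. Differentiating the field equation at fixed $L$ gives $\Omega^{-2}w=-\partial u/\partial\sigma^2$, since this derivative is orthogonal to $u'$ by parity. Formula (\ref{s}) becomes
\begin{align*}
\delta I={}&-\frac{3}{2I}\la w,\Omega_\parallel^{-1}w\ra-\frac3{2\mu}\la u_1',A_1^{-1/2}u_1'\ra
+2\Big\la\frac{\partial u}{\partial\sigma^2},\,4\Xi u+2(\tr\Xi)u\Big\ra\\
&+\frac12\sum_{i,i'}\frac{\la(\eta_i)_1,\zeta_{i'}\ra^2(\Omega_i-\nu_{i'})^2}{\Omega_i\nu_{i'}(\Omega_i+\nu_{i'})} .
\end{align*}
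The second term is the recoil contribution of the translational mode.

For $N=2$, $j$ is the absolute value of the charge. The leading term of (\ref{band}) is then the charge dependence found formally in \cite{Sh}, and $\delta I$ is its first correction. Since $k\to1$ as $L\to\infty$, we also obtain
\[
\lim_{L\to\infty}\lim_{g\to\infty}g^2(E_j-E_0)=\frac{\sigma\,j(j+N-2)}{4(1-\sigma^2)} .
\]

\section{$SU(2)$ symmetry}

For $N=3$ the field $\vec\varphi$ is an isotopic triplet. Formula (\ref{band}) then proves the $j(j+1)$ law for the kink, with one multiplet for each integer $j$ at given momentum, and gives its first correction.

This law relies on the classical triplet pointing in a fixed direction. To see what happens otherwise, take a triplet alone, with $U=\frac12(|\varphi|^2-1)^2$, $S=-1$, $G=SO(3)$ and $L>\pi/\sqrt2$. Put $\beta^2=1-\pi^2/(2L^2)$. Then
\[
\E(\varphi)={\rm const}+\tfrac12\la\varphi,(-\partial_x^2-\pi^2/L^2)\varphi\ra+\tfrac12\int(|\varphi|^2-\beta^2)^2dx ,
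\]
and both variable terms are nonnegative. The minimizers are
\[
u=\beta\big(\vec n_1\cos(\pi x/L)+\vec n_2\sin(\pi x/L)\big),\qquad \vec n_1,\vec n_2\ \text{orthonormal}.
\]
A zero mode of the Hessian lies in the six-dimensional lowest eigenspace of $-\partial_x^2$ and obeys $u\cdot\eta=0$, which imposes three conditions. So (A) holds with $\Orb\simeq SO(3)$.

The moments of inertia are $\beta^2L/2$, $\beta^2L/2$ and $\beta^2L$. By Theorem 2 the band contains $2j+1$ multiplets of isospin $j$, with
\[
E_{j,m'}-E_0=\frac{j(j+1)-\frac12m'^2}{g^2\beta^2L}+O(g^{-4}),\qquad m'=-j,\dots,j .
\]
This is the spectrum of a symmetric top. A rigid-body description of this kind was obtained semiclassically for the antiperiodic sigma model in \cite{RS}. Here it is the proved asymptotic form of the levels of the Hamiltonian (\ref{H}).

\begin{thebibliography}{99}
\bibitem{DHN} R. Dashen, B. Hasslacher, A. Neveu, Phys. Rev. D 10 (1974) 4130.
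\bibitem{GJS} J.-L. Gervais, A. Jevicki, B. Sakita, Phys. Rev. D 12 (1975) 1038.
\bibitem{Tom} E. Tomboulis, Phys. Rev. D 12 (1975) 1678.
\bibitem{RW} R. Rajaraman, E. J. Weinberg, Phys. Rev. D 11 (1975) 2950.
\bibitem{Mon} C. Montonen, Nucl. Phys. B 112 (1976) 349.
\bibitem{DHM} N. Dorey, J. Hughes, M. P. Mattis, hep-th/9309018.
\bibitem{MS} I. G. Moss, N. Shiiki, hep-th/9904023.
\bibitem{PR} C. Papageorgakis, A. B. Royston, arXiv:1403.5017.
\bibitem{MPR} I. V. Melnikov, C. Papageorgakis, A. B. Royston, arXiv:2007.11028.
\bibitem{Ev} J. Evslin, arXiv:2605.22285.
\bibitem{Sh} A. V. Shurgaia, {\it Quantization of Scalar Field Theory with Internal Symmetry}, arXiv preprint (March 2011).
\bibitem{HS} B. Helffer, J. Sj\"ostrand, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987) 353.
\bibitem{A1} S. Aida, J. Funct. Anal. 256 (2009) 3342.
\bibitem{A2} S. Aida, arXiv:1104.0486.
\bibitem{GST} B. Gess, K. Seong, P. Tsatsoulis, arXiv:2404.14539.
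\bibitem{St} D. M. A. Stuart, arXiv:1904.02588.
\bibitem{PY} R. E. Peierls, J. Yoccoz, Proc. Phys. Soc. A 70 (1957) 381.
\bibitem{Sim} B. Simon, {\it The $P(\phi)_2$ Euclidean (Quantum) Field Theory}, Princeton, 1974; B. Simon, R. H{\o}egh-Krohn, J. Funct. Anal. 9 (1972) 121.
\bibitem{Der} J. Derezi\'nski, arXiv:1608.03289.
\bibitem{CCG} K. Cahill, A. Comtet, R. J. Glauber, Phys. Lett. B 64 (1976) 283.
\bibitem{Bl} C. Bloch, Nucl. Phys. 6 (1958) 329.
\bibitem{Gr} L. Gross, Amer. J. Math. 97 (1975) 1061.
\bibitem{In} D. R. Inglis, Phys. Rev. 96 (1954) 1059.
\bibitem{KS} A. Khare, A. Saxena, nlin/0608047.
\bibitem{RS} N. Read, H. Saleur, arXiv:2606.07041.
\end{thebibliography}

\end{document}
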